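\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{follow}{Corollary}[section]
\newtheorem{pr}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\xp}{X_\perp}
\newcommand{\jx}{\langle X_\perp\rangle}
\newcommand{\ep}{\varkappa}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bH}{\mathbf H}
\newcommand{\sF}{\mathsf F}
\newcommand{\hpa}{H_\parallel}
\newcommand{\tV}{\tilde V}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[The exponential law for infinite multiplicity]
{The exponential law and the Fermi Golden Rule for embedded eigenvalues of infinite multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

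\begin{document}

\begin{abstract}
We prove the exponential decay law, uniformly in time, for an embedded eigenvalue of arbitrary multiplicity, finite or infinite. If $P$ is the eigenprojection of $H$, we construct a dissipative operator $h_\ep$ on $\Ran P$ such that $Pe^{-it(H+\ep V)}P=e^{-ith_\ep}+O(\ep^2)$ in norm for all $t\geq0$. The real eigenvalues of $h_\ep$ are exactly the embedded eigenvalues which survive. The proof needs four derivatives of the Feshbach function, but neither analyticity nor positivity of the Golden Rule term. We apply this result to the 3D Schr\"odinger operator with parallel magnetic and electric fields, with no symmetry assumption on $V$. Next, we formulate a Fermi Golden Rule for its infinitely degenerate eigenvalues, and show that it forces all the infinitely many bound states to decay for every small $\ep\neq0$. Finally, we prove that this rule holds on an open dense set of power-like perturbations, and that generically only finitely many eigenvalues survive near the unperturbed one at any non-zero coupling.
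\end{abstract}

\maketitle

{\bf 2020 AMS Mathematics Subject Classification}: 81Q15, 47A55, 35P25, 81Q10

\medskip

{\bf Keywords}: embedded eigenvalues, Fermi Golden Rule, exponential decay, magnetic Schr\"odinger operators

\section{Introduction}

Let $H$ be the Hamiltonian of a spinless particle in $\R^3$, placed in a constant magnetic field $(0,0,b)$ and in a potential $v_0(x_3)$. Each negative eigenvalue $\lambda$ of $-d^2/dx_3^2+v_0$ combines with the Landau levels $2bq$ to give eigenvalues $E_0=2bq+\lambda$ of $H$. They have infinite multiplicity and, under the assumptions below, lie in the continuous spectrum for $q\geq1$. Astaburuaga, Briet, Bruneau, Fern\'andez and Raikov \cite{abbfr} studied their behaviour under a perturbation $\ep V$. They took $V$ axisymmetric, which splits the problem into a sequence of problems with a simple eigenvalue. For each of these they obtained the Fermi Golden Rule and the exponential decay of the resonance state. They left open the extension to perturbations without symmetry \cite[Section 6.1]{abbfr}. Later, Khochman \cite{kh} bounded the number of resonances near $E_0$, and Bony, Bruneau and Raikov \cite{bbr} developed a method for counting resonances near such points. These results do not say whether the resonances leave the real axis, or how the states evolve.

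The general theory does not answer these questions either. Hunziker \cite{hu} proved the exponential law for all times in the dilation-analytic case. Without analyticity it was obtained by Soffer and Weinstein \cite{sw}, Merkli and Sigal \cite{ms}, Costin and Soffer \cite{cs}, and Cattaneo, Graf and Hunziker \cite{cgh}, for finite (mostly simple) multiplicity and under a lower bound on the Golden Rule term. For a simple eigenvalue that bound is not needed, see Cornean, Jensen and Nenciu \cite{cjn}; some degenerate cases are treated in \cite{jn}. The weak coupling limit of Davies \cite{da} controls only times of order $\ep^{-2}$. In the magnetic problem with a decaying $V$, the Golden Rule term is a compact operator on an infinite-dimensional space. So it has no positive lower bound, there is no longest lifetime, and a remainder $O(\ep^3)$ is larger than all but finitely many of the widths.

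Our first main result, Theorem \ref{t1}, is an abstract theorem which removes these restrictions. As soon as the Feshbach function is small in $C^4$, the reduced evolution stays close in norm to a contraction semigroup for all positive times. The constant in the estimate is absolute; in particular, it does not depend on the dimension of the unstable subspace. As far as we know, the statement is new even for a double eigenvalue. For the magnetic operator it gives the exponential law on the whole eigenspace, with the optimal error $O(\ep^2)$. Here $V$ is any bounded potential which decays fast enough in $x_3$; it may be periodic or random in the other two variables.

Our second main result is that, for potentials with power-like decay across the field, the whole eigenspace is generically unstable. We introduce a weighted form of the Fermi Golden Rule. It implies that the spectrum of $H+\ep V$ is purely absolutely continuous in a fixed neighbourhood of $E_0$ for all small $\ep\neq0$ (Theorem \ref{t3}), and it holds on an open dense set (Theorem \ref{t4}). No axisymmetric potential has this property, because the state of lowest angular momentum has no channel to decay into. For large coupling we prove less: at most finitely many eigenvalues remain near $E_0$ (Theorem \ref{t5}).

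The proof of Theorem \ref{t1} rests on a normal form for dissipative operator functions. Its first step is a non-analytic version of the Virozub--Matsaev factorization (see \cite{ma}), and is also related to Dencker's matrix preparation theorems \cite{de}. The second step uses Rosenblum's operator Fej\'er--Riesz theorem \cite{ro}. It takes the place of the scalar inequality $|\gamma'|^2\leq2\gamma\sup|\gamma''|$ for $\gamma\geq0$. The remainder is then estimated in the manner of Kato's theory of smooth operators \cite[Section XIII.7]{rs}. In Sections 5 and 6 we borrow Agmon's observation that eigenfunctions do not radiate \cite{ag}, and the idea of removing embedded eigenvalues by local perturbations \cite{ahs}.

The plan of the article is the following. Section 2 introduces the magnetic operator and the Fermi Golden Rule. Section 3 contains the abstract theorem, and can be read independently. In Section 4 we apply it, and prove the complete instability of $E_0$. Section 5 shows that the Fermi Golden Rule is generic. Section 6 deals with arbitrary coupling.

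\section{Preliminaries}

{\bf 2.1.} We first recall the properties of the Landau Hamiltonian which we need. Let $b>0$, $\xp=(x_1,x_2)$, and
$$
\Pi_1:=-i\partial_1+\tfrac b2x_2,\qquad \Pi_2:=-i\partial_2-\tfrac b2x_1,\qquad H_{0,\perp}:=\Pi_1^2+\Pi_2^2-b .
$$
The spectrum of $H_{0,\perp}$ in $L^2(\R^2)$ consists of the eigenvalues $2bj$, $j=0,1,\dots$. The eigenprojections $p_j$ have infinite rank. The operators $x_1+\Pi_2/b$ and $x_2-\Pi_1/b$ commute with every $p_j$. The operator $\mathfrak a:=(2b)^{-1/2}(\Pi_1+i\Pi_2)$ lowers $j$ by one, and $H_{0,\perp}=2b\,\mathfrak a^*\mathfrak a$. Fix an integer $q\geq1$ and put $D:=p_{q-1}x_1p_q=i(2b)^{-1/2}\mathfrak a\,p_q$. Then
\begin{equation}\label{D}
p_{q-1}x_2p_q=-iD,\qquad D^*D=\frac{q}{2b}\,p_q .
\end{equation}

For functions on $\R^2$ or $\R^3$ set $\|\phi\|_\tau:=\|\jx^\tau\phi\|_{L^2}$, and denote the corresponding space by $L^2_\tau$. We say that an operator on $\R^2$ has {\em order} $\sigma$ if its kernel is bounded by $C\jx^\sigma e^{-c|\xp-\xp'|^2}$ with some $c>0$. By the Schur test, such an operator is bounded from $L^2_{\tau+\sigma}$ to $L^2_\tau$. It is compact from $L^2_{\tau+\sigma'}$ to $L^2_\tau$ if $\sigma'>\sigma$. Orders add under composition. The operators $p_j$, $D=[p_{q-1},x_1]p_q$ and $D^*$ have order $0$.

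\begin{lemma}\label{l1}
Let $u\in C^2(\R^2)$ satisfy $|\partial^\beta u|\leq M\jx^{-\alpha-|\beta|}$ for $|\beta|\leq2$. Then:

{\rm (i)} for $j\neq q$ the operator $p_jup_q$ has order $-\alpha-1$, with a constant proportional to $M$;

{\rm (ii)} the operator $p_{q-1}up_q-(\partial_1u-i\partial_2u)D$ has order $-\alpha-2$.
\end{lemma}

\begin{proof}
We have $p_jup_q=[p_j,u]p_q$, and the kernel of $[p_j,u]$ is the kernel of $p_j$ times $u(\xp')-u(\xp)$. The mean value theorem gives (i). By Taylor's formula, $[p_{q-1},u]-\sum_k(\partial_ku)[p_{q-1},x_k]$ has order $-\alpha-2$. Together with \eqref{D}, this gives (ii).
\end{proof}

{\bf 2.2.} Let $\hpa:=-d^2/dx_3^2+v_0$, with $v_0$ real. In Sections 4--6 we assume that
\begin{equation}\label{v0}
|v_0(x_3)|\leq C\langle x_3\rangle^{-m_0},\quad m_0>9,\qquad \inf\sigma(\hpa)>-2b,
\end{equation}
and that $\hpa$ has an eigenvalue $\lambda<0$. Let $\psi$ be a real normalized eigenfunction. Put
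$$
\rho:=\langle x_3\rangle^{-m_0/2},\qquad t(\zeta):=\rho(\hpa-\zeta)^{-1}\rho,\quad \zeta\in\C_+:=\{\im\zeta>0\}.
$$
The function $t$ extends norm-continuously to $(0,\infty)$, and is of class $C^4$ there. Indeed, for $v_0=0$ it is the operator $t_0$ with kernel $\frac{i}{2\sqrt\zeta}\rho(x)e^{i\sqrt\zeta|x-x'|}\rho(x')$. This kernel can be differentiated four times in the Hilbert--Schmidt norm because $m_0>9$. In general $t=t_0(I+v_0\rho^{-2}t_0)^{-1}$, and the inverse exists on $(0,\infty)$ by the limiting absorption principle \cite{ag}.

For $E>0$ the operator $\im t(E)$ is real, non-negative and of rank two (see \cite[Section 2.2]{abbfr}). Its kernel can be written as
\begin{equation}\label{y}
\sum_{l=1,2}\rho(x)y_l(x;E)\,\rho(x')y_l(x';E),
\end{equation}
where $y_1,y_2$ are real, bounded, linearly independent solutions of the equation $-y''+v_0y=Ey$.

\medskip

{\bf 2.3.} Set
$$
H:=H_{0,\perp}\otimes I+I\otimes\hpa,\qquad E_0:=2bq+\lambda,\qquad P:=p_q\otimes|\psi\rangle\langle\psi|,\qquad Q:=I-P .
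$$
By \eqref{v0}, $\Ran P=\Ker(H-E_0)$. We identify $\phi\otimes\psi\in\Ran P$ with $\phi\in\Ran p_q$. Fix $\delta>0$ so small that $\mathcal I:=[E_0-4\delta,E_0+4\delta]$ contains no Landau level, and no eigenvalue of $H$ other than $E_0$. Put
$$
T(z):=\rho(H-z)^{-1}Q\rho=\sum_{j\geq0}p_j\otimes t_j(z),\qquad z\in\C_+ .
$$
Here $t_j(z)=t(z-2bj)$, except that for $j=q$ the pole at $E_0$ is removed.

\begin{lemma}\label{l2}
The function $T$ extends norm-continuously to $\C_+\cup\mathcal I$, and $T\in C^4(\mathcal I)$. The operators $\jx T(E)\jx^{-1}$ and $\jx T(E)^*\jx^{-1}$ are bounded uniformly in $E\in\mathcal I$. Moreover, for $E\in\mathcal I$,
\begin{equation}\label{imT}
\im T(E)=\sum_{j<q}p_j\otimes\sigma_j(E)^2,\qquad \sigma_j(E):=(\im t(E-2bj))^{1/2},
\end{equation}
and the functions $\sigma_j$ are norm-continuous.
\end{lemma}

\begin{proof}
For $j<q$ we use Subsection 2.2. For $j\geq q$ the function $t_j$ is analytic in a fixed neighbourhood of $\mathcal I$, has norm $O((1+j)^{-1})$ there, and is self-adjoint on $\mathcal I$. This gives the regularity of $T$ and \eqref{imT}. It also shows that $\Pi_kT$ and $T\Pi_k$ are bounded. Hence $[x_1,T]=-b^{-1}[\Pi_2,T]$ and $[x_2,T]=b^{-1}[\Pi_1,T]$ are bounded, which yields the weighted estimates.
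\end{proof}

{\bf 2.4.} We now introduce the perturbations. Let $V:\R^3\to\R$ satisfy
\begin{equation}\label{V}
|V(\xp,x_3)|\leq C\langle x_3\rangle^{-m_0},
\end{equation}
so that $\tV:=\rho^{-2}V$ is bounded. Put $H_\ep:=H+\ep V$, $\ep\in\R$. We have $PVP=p_qUp_q$ with $U(\xp):=\int V\psi^2dx_3$. The Golden Rule term is the operator
$$
\sF:=PV(H-E_0-i0)^{-1}QVP:=P\rho\tV T(E_0)\tV\rho P .
$$
By \eqref{y} and \eqref{imT},
\begin{equation}\label{imF}
\langle\im\sF\,\phi,\phi\rangle=\sum_{j<q}\sum_{l=1,2}\|p_jU_{j,l}\phi\|^2,\qquad\phi\in\Ran p_q,
\end{equation}
where
$$
U_{j,l}(\xp):=\int_\R V(\xp,x_3)\,\psi(x_3)\,y_l(x_3;E_0-2bj)\,dx_3 .
$$

For $\alpha\geq1$ let $\mathcal V_\alpha$ be the Banach space of real measurable $V$ which are $C^2$ in $\xp$ and have finite norm
$$
\|V\|_{\mathcal V_\alpha}:=\sum_{|\beta|\leq2}\sup_{\R^3}\,\jx^{\alpha+|\beta|}\langle x_3\rangle^{m_0}|\partial_{\xp}^\beta V| .
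$$
For $V\in\mathcal V_\alpha$, Lemma \ref{l1} (i) shows that \eqref{imF} does not exceed $C\|\phi\|^2_{-\alpha-1}$. We say that {\em the Fermi Golden Rule} $\mathcal F_{q,\lambda}$ holds if the opposite inequality is true as well:
\begin{equation}\label{fgr}
\langle\im\sF\,\phi,\phi\rangle\geq c\|\phi\|^2_{-\alpha-1},\qquad\phi\in\Ran p_q,\quad c>0 .
\end{equation}
We call $V\in\mathcal V_\alpha$ {\em elliptic} if, for some $c>0$ and all large $|\xp|$,
\begin{equation}\label{ell}
|\nabla U_{q-1,1}(\xp)|+|\nabla U_{q-1,2}(\xp)|\geq c|\xp|^{-\alpha-1}.
\end{equation}
For example, by Euler's identity, \eqref{ell} holds if outside a disc $U_{q-1,1}$ is homogeneous of degree $-\alpha$ and has no zeros.

\section{The exponential law for arbitrary multiplicity}

{\bf 3.1.} In this section $\hh$ and $\hh_1$ are arbitrary Hilbert spaces, and $P$ is the projection of $\hh\oplus\hh_1$ onto $\hh$. We consider the operator
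$$
\bH=\begin{pmatrix}A&W^*\\W&H_1\end{pmatrix},
$$
where $A$ and $H_1$ are self-adjoint, and $A$ and $W$ are bounded. For $z\in\C_+$ put
$$
F(z):=W^*(H_1-z)^{-1}W,\qquad L(z):=z-A+F(z).
$$
Then $\im F(z)\geq0$, and the Feshbach formula gives $P(z-\bH)^{-1}P=L(z)^{-1}$.

\begin{theorem}\label{t1}
There exist absolute constants $\e_0>0$ and $C$ with the following property. Let $0<\e\leq\e_0$. Assume that:
\begin{itemize}
\item $\|A\|\leq1$ and $\|W\|^2\leq\e$;
\item $F$ extends norm-continuously to $\C_+\cup[-4,4]$, and on $[-4,4]$ it is of class $C^4$ with $\|F^{(k)}\|\leq\e$, $k=0,\dots,4$.
\end{itemize}
Then there exists a bounded operator $h$ on $\hh$, with $\im h\leq0$, such that
\begin{gather}
\sup_{t\geq0}\big\|Pe^{-it\bH}P-e^{-ith}\big\|\leq C\e,\label{main}\\
\|h-A+F(0)\|\leq C\e(\|A\|+\e),\label{exp}\\
\dim P\Ker(\bH-\omega)=\dim\Ker(h-\omega),\qquad\omega\in[-3,3].\label{ker}
\end{gather}
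\end{theorem}

{\em Remarks}: (i) No lower bound on $\im F$ is assumed. The operator $A$ may have any type of spectrum, so the theorem also covers clusters of eigenvalues, and bands.

(ii) The hypothesis on $F$ is the kind of information provided by Mourre theory, see \cite{jmp}, \cite{cgh}. We have not tried to minimize the number of derivatives.

\medskip

In the rest of the section, $O(\cdot)$ refers to the operator norm, all constants are absolute, and $\e_0$ is as small as needed.

\medskip

{\bf 3.2.} In this subsection we reduce $L$ to a normal form. We use the operator Fej\'er--Riesz theorem \cite{ro}. It states that a trigonometric polynomial of degree $n$ with bounded operator coefficients, which is non-negative on the unit circle, equals $\mathcal P(\zeta)^*\mathcal P(\zeta)$ there, for an operator polynomial $\mathcal P$ of degree at most $n$. Let $\Theta(\omega)$ be a quadratic operator polynomial, non-negative on $\R$. Then $\Theta(\omega)/(1+\omega^2)$ is a trigonometric polynomial of degree one in $\zeta=(\omega-i)/(\omega+i)$. Therefore
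\begin{equation}\label{fr}
\Theta(\omega)=(K_0+\omega K)^*(K_0+\omega K),\qquad\omega\in\R,
\end{equation}
with bounded operators $K_0$ and $K$.

\begin{pr}\label{p1}
Under the hypotheses of Theorem \ref{t1} there exist operators
$$
Z_0=Z_0^*=A+O(\e),\qquad G=O(\e^{1/2}),\qquad C_1,C_2=I+O(\e)
$$
on $\hh$, and a norm-continuous family $R(\omega)=O(\e)$ of operators on $\hh\oplus\hh$, with the following properties. Set
$$
h:=Z_0-iG^*G,\qquad X=X(\omega):=\omega-Z_0,\qquad Y\phi=Y(\omega)\phi:=(G\phi,X\phi).
$$
Then \eqref{exp} holds, and
\begin{equation}\label{nf}
L(\omega)=C_1\big(\omega-h+Y^*R(\omega)Y\big)C_2,\qquad\omega\in[-3,3].
\end{equation}
\end{pr}

\begin{proof}
{\em Step 1: expansion at an operator point.} Fix $\chi\in C_0^\infty(-4,4)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-3,3]$. Put $\Delta:=\chi\re F$ and $\gamma:=\chi\im F\geq0$. Let $f$ be either of these functions. Then $f(\omega)=\int\hat f(s)e^{is\omega}ds$, with $\hat f(-s)=\hat f(s)^*$ and $\|\hat f(s)\|\leq C\e\langle s\rangle^{-4}$. In particular,
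\begin{equation}\label{wi}
\int_\R\langle s\rangle^2\|\hat f(s)\|\,ds\leq C\e .
\end{equation}
Let $Z$ be a bounded operator with $\|e^{isZ}\|\leq2$ for all $s\in\R$. Define
\begin{align*}
f_0(Z)&:=\int_\R\hat f(s)e^{isZ}ds,\\
f_1(Z)&:=\int_\R is\int_0^1e^{is\tau Z^*}\hat f(s)e^{is(1-\tau)Z}d\tau\,ds,\\
f_2(\omega;Z)&:=-\int_\R s^2\iint_\Sigma e^{is\tau Z^*}\hat f(s)e^{is\tau'Z}e^{is(1-\tau-\tau')\omega}d\tau\,d\tau'\,ds,
\end{align*}
where $\Sigma:=\{\tau,\tau'\geq0,\ \tau+\tau'\leq1\}$. By \eqref{wi}, all three are $O(\e)$, uniformly in $\omega\in\R$. The substitution $s\mapsto-s$ shows that $f_1$ and $f_2$ are self-adjoint.

Right multiplication by $Z$ and left multiplication by $Z^*$ commute. We use them as the nodes in Newton's interpolation formula for $\omega\mapsto e^{is\omega}$, with the divided differences in integral form. Applying this formula to $\hat f(s)$ and integrating, we get
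\begin{equation}\label{newton}
f(\omega)=f_0(Z)+f_1(Z)(\omega-Z)+(\omega-Z^*)f_2(\omega;Z)(\omega-Z),\qquad\omega\in\R .
\end{equation}
Taking $\omega=0$, we see that $f_0(Z)-f_1(Z)Z$ is self-adjoint. Finally, for two such operators we have $\|e^{isZ}-e^{isZ'}\|\leq4|s|\,\|Z-Z'\|$. So $f_0$ and $f_1$ are Lipschitz in $Z$, with constant $C\e$.

{\em Step 2: the real part.} Consider the complete metric space of pairs $(S,M)$ of self-adjoint operators with $\|S-I\|\leq1/2$ and $\|M-A\|\leq1$. For such a pair put
$$
Z:=S^{-1}M=S^{-1/2}Z_0S^{1/2},\qquad Z_0:=S^{-1/2}MS^{-1/2}=Z_0^* .
$$
Then $\|Z\|\leq4$ and $\|e^{isZ}\|\leq\sqrt3$. By Step 1, the map
$$
(S,M)\mapsto\big(I+\Delta_1(Z),\ A-\Delta_0(Z)+\Delta_1(Z)Z\big)
$$
sends this space into itself, and is a contraction. From now on $(S,M)$ is its fixed point. We have $S=I+O(\e)$, $Z_0=A+O(\e)$, and $Z=A-\Delta_0(Z)$. Hence \eqref{newton} gives
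$$
\omega-A+\Delta(\omega)=S(\omega-Z)+(\omega-Z^*)\Delta_2(\omega;Z)(\omega-Z).
$$
For any operator $B$ on $\hh$ write $\tilde B:=S^{-1/2}BS^{-1/2}$. Since $(\omega-Z)S^{-1/2}=S^{-1/2}X$, we obtain
\begin{equation}\label{rp}
\re\tilde L(\omega)=X+X\tilde\Delta_2(\omega;Z)X,\qquad|\omega|\leq3 .
\end{equation}

{\em Step 3: the imaginary part.} Choose $\beta^2=C\e$ so that $\|\tilde\gamma_2(\omega;Z)\|\leq\beta^2$ for all $\omega\in\R$, and put
$$
\Theta(\omega):=\tilde\gamma(\omega)+X\big(\beta^2-\tilde\gamma_2(\omega;Z)\big)X\geq0,\qquad\omega\in\R .
$$
By \eqref{newton}, the terms containing $\gamma_2$ cancel. So $\Theta$ is a quadratic polynomial with leading coefficient $\beta^2I$, and we can factorize it as in \eqref{fr}. We have $K^*K=\beta^2I$ and $K_0^*K_0=\Theta(0)=O(\e)$. Put $G:=K_0+KZ_0$. Then $G,K=O(\e^{1/2})$ and $K_0+\omega K=G+KX$. Hence
$$
\tilde\gamma(\omega)=G^*G+G^*KX+XK^*G+X\tilde\gamma_2(\omega;Z)X .
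$$
Combining this with \eqref{rp}, we find that for $|\omega|\leq3$
\begin{equation}\label{pre}
\tilde L(\omega)=\omega-h+i(G^*KX+XK^*G)+XR_2(\omega)X,
\end{equation}
where $R_2:=\tilde\Delta_2+i\tilde\gamma_2=O(\e)$. At $\omega=0$, both $X$ and $L(0)=F(0)-A$ are $O(\|A\|+\e)$. Thus \eqref{pre} implies \eqref{exp}.

{\em Step 4: the cross terms.} Put $\Lambda_1:=I+iG^*K$ and $\Lambda_2:=I+iK^*G$. Since $\omega-h=X+iG^*G$, multiplying out gives
$$
\Lambda_1(\omega-h)\Lambda_2=\omega-h+i(G^*KX+XK^*G)-G^*R_1(\omega)G,
$$
where $R_1:=KG^*+GK^*+K(\omega-h)K^*=O(\e)$. Therefore
$$
\tilde L(\omega)=\Lambda_1(\omega-h)\Lambda_2+Y^*(R_1\oplus R_2)Y .
$$
We have $\Lambda_2^{-1}=I-iK^*(I+iGK^*)^{-1}G$, and $G\phi$ is the first component of $Y\phi$. So $Y\Lambda_2^{-1}=N_2Y$ with an operator $N_2(\omega)=O(1)$ on $\hh\oplus\hh$. In the same way $\Lambda_1^{-1}Y^*=Y^*N_1$ with $N_1(\omega)=O(1)$. Now \eqref{nf} holds with $C_1:=S^{1/2}\Lambda_1$, $C_2:=\Lambda_2S^{1/2}$, and $R:=N_1(R_1\oplus R_2)N_2$.
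\end{proof}

{\bf 3.3.} In this subsection we prove Theorem \ref{t1}. The normal form is useful because $Y$ is controlled by the semigroup $e^{-ith}$, however slowly that semigroup decays.

\begin{lemma}\label{l3}
Put $m=m_\eta(\omega):=\omega+i\eta-h$. For $|\omega|\leq3$, $0<\eta\leq1$, and $\phi\in\hh$, we have
\begin{gather}
\|Ym^{-1}Y^*\|\leq C,\qquad\eta\|Ym^{-1}\|\leq C\eta^{1/2},\label{k1}\\
\int_{-3}^3\big(\|Ym^{-1}\phi\|^2+\|Y(m^*)^{-1}\phi\|^2\big)d\omega\leq C\|\phi\|^2 .\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
Apply the inequality $\eta\|u\|^2+\|Gu\|^2\leq|\langle mu,u\rangle|$ to $u=m^{-1}\phi$ and to $u=m^{-1}G^*\phi$. It shows that the operators
$$
\eta m^{-1},\qquad\eta^{1/2}Gm^{-1},\qquad\eta^{1/2}m^{-1}G^*,\qquad Gm^{-1}G^*
$$
have norm at most $1$. Next, $X=m-i\eta-iG^*G$, so that
\begin{equation}\label{Xm}
Xm^{-1}=I-i\eta m^{-1}-iG^*Gm^{-1},\qquad m^{-1}X=I-i\eta m^{-1}-im^{-1}G^*G .
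\end{equation}
These identities bound first $Xm^{-1}G^*$ and $Gm^{-1}X$, and then $Xm^{-1}X$ and $\eta^{1/2}Xm^{-1}$. This proves \eqref{k1}.

Since $\frac d{dt}\|e^{-ith}\phi\|^2=-2\|Ge^{-ith}\phi\|^2$, Plancherel's formula gives
$$
\int_\R\|Gm^{-1}\phi\|^2d\omega=2\pi\int_0^\infty e^{-2\eta t}\|Ge^{-ith}\phi\|^2dt\leq\pi\|\phi\|^2 .
$$
Together with \eqref{Xm}, this bounds the first term in \eqref{k2}. The second one is estimated in the same way, using $e^{ith^*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $h$ be the operator of Proposition \ref{p1}. It remains to prove \eqref{main} and \eqref{ker}. Put $a(t):=Pe^{-it\bH}P$, $t\in\R$. Put $a_0(t):=e^{-ith}$ for $t\geq0$, and $a_0(t):=a_0(-t)^*$ for $t<0$. Fix an even $\theta\in C_0^\infty(-3,3)$ with $0\leq\theta\leq1$ and $\theta=1$ on $[-2,2]$. Set $\check\theta(s):=\frac1{2\pi}\int\theta(\omega)e^{-is\omega}d\omega$.

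{\em Step 1: distant energies.} Let $\mathbb P$ be the spectral projection of $\bH$ for the set $\{|\omega|\geq2\}$. For $\phi\in\hh$ we have $\bH\phi=A\phi+W\phi$. So $2\|\mathbb PP\|\leq\|\mathbb P\bH P\|\leq\|\mathbb PP\|+\|W\|$, whence $\|\mathbb PP\|^2\leq\e$. Since $(\check\theta*a)(t)=P\theta(\bH)e^{-it\bH}P$, we get $\|a-\check\theta*a\|\leq\e$ on $\R$.

Further, $\|h\|\leq3/2$. In the region $|\omega|>3/2$ the Fourier transform of $a_0$ is
$$
i(\omega-h)^{-1}-i(\omega-h^*)^{-1}=2(\omega-h^*)^{-1}G^*G(\omega-h)^{-1},
$$
which is $O(\e\omega^{-2})$ for $|\omega|\geq2$. Hence $\|a_0-\check\theta*a_0\|\leq C\e$ on $\R$. Finally,
$$
\check\theta*(a-a_0)(t)=d(t)+d(-t)^*,\qquad d(t):=\int_0^\infty\check\theta(t-s)\big(a(s)-a_0(s)\big)ds .
$$
Thus \eqref{main} will follow if $d(t)=O(\e)$ uniformly in $t\in\R$.

{\em Step 2: nearby energies.} We have $\re C_1C_2\geq1/2$. So for $0<\eta\leq1$ the operator $\bH_\eta:=\bH-i\eta(C_1C_2\oplus0)$ generates a contraction semigroup, and $Pe^{-is\bH_\eta}P\to a(s)$ as $\eta\downarrow0$. The function
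$$
P(z-\bH_\eta)^{-1}P=(L(z)+i\eta C_1C_2)^{-1}
$$
has norm at most $2/\eta$, and is continuous up to $[-4,4]$. Writing the resolvents as Laplace transforms, we obtain
\begin{equation}\label{dt}
d(t)=\lim_{\eta\downarrow0}\frac i{2\pi}\int\theta(\omega)e^{-it\omega}\Big((L(\omega)+i\eta C_1C_2)^{-1}-m^{-1}\Big)d\omega .
\end{equation}
By \eqref{nf}, $L(\omega)+i\eta C_1C_2=C_1(m+Y^*RY)C_2$. By \eqref{k1},
$$
(m+Y^*RY)^{-1}=m^{-1}-m^{-1}Y^*R'Ym^{-1},\qquad R':=R\,(I+Ym^{-1}Y^*R)^{-1}=O(\e).
$$
For $\phi,\phi'\in\hh$, the Cauchy--Schwarz inequality and \eqref{k2} give
$$
\int_{-3}^3\big|\langle R'Ym^{-1}\phi,Y(m^*)^{-1}\phi'\rangle\big|\,d\omega\leq C\e\|\phi\|\,\|\phi'\| .
$$
So the term containing $R'$ contributes $O(\e)$ to \eqref{dt}, uniformly in $t$ and $\eta$. The rest of the expression under the limit equals
$$
\int_0^\infty\check\theta(t-s)e^{-\eta s}\big(C_2^{-1}e^{-ish}C_1^{-1}-e^{-ish}\big)ds .
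$$
This is also $O(\e)$, because $\check\theta\in L^1(\R)$. We have proved \eqref{main}.

{\em Step 3: eigenvalues.} Fix $\omega\in[-3,3]$. We first check that
\begin{equation}\label{k3}
P\Ker(\bH-\omega)=\Ker L(\omega).
\end{equation}
Since $F$ is bounded near $\omega$, the operator $W^*$ vanishes on $\Ker(H_1-\omega)$. Hence, if $(H_1-\omega)u_1=-W\phi$, then letting $z=\omega+i\eta\to\omega$ we get $F(\omega)\phi=-W^*u_1$. In that case $(\phi,u_1)\in\Ker(\bH-\omega)$ if and only if $L(\omega)\phi=0$.

It remains to see that $u_1$ exists whenever $L(\omega)\phi=0$. On $(-4,4)$ the spectral measure of $H_1$ for the vector $W\phi$ has the density $\pi^{-1}\langle\im F(\cdot)\phi,\phi\rangle$. This is a non-negative $C^2$ function which vanishes at $\omega$, so it vanishes there quadratically. Therefore $W\phi\in\Ran(H_1-\omega)$, and \eqref{k3} follows.

If $(\omega-h)\phi=0$, then taking the imaginary part of $\langle(\omega-h)\phi,\phi\rangle$ gives $G\phi=0$. Hence $Y\phi=0$, and $(\omega-h+Y^*RY)\phi=0$. Conversely, the last equation implies
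$$
(I+Ym^{-1}Y^*R)\,Y\phi=i\eta\,Ym^{-1}\phi .
$$
Letting $\eta\downarrow0$ and using \eqref{k1}, we get $Y\phi=0$, and then $(\omega-h)\phi=0$. Thus $\Ker L(\omega)=C_2^{-1}\Ker(h-\omega)$ by \eqref{nf}. Together with \eqref{k3}, this proves \eqref{ker}.
\end{proof}

\section{Dynamical resonances without symmetry}

{\bf 4.1.} We return to the magnetic operator, and to the notation of Section 2.

\begin{theorem}\label{t2}
Assume that:
\begin{itemize}
\item $v_0$ satisfies \eqref{v0}, $\lambda<0$ is an eigenvalue of $\hpa$, and $q\geq1$;
\item $V$ is real and satisfies \eqref{V}.
\end{itemize}
Then for sufficiently small $|\ep|$ there exists a bounded operator $h_\ep$ on $\Ran P$, with $\im h_\ep\leq0$, such that in the operator norm
\begin{gather}
\sup_{t\geq0}\big\|Pe^{-itH_\ep}P-e^{-ith_\ep}\big\|=O(\ep^2),\label{law}\\
h_\ep=E_0+\ep\,p_qUp_q-\ep^2\sF+O(|\ep|^3).\label{gen}
\end{gather}
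In the interval $[E_0-3\delta,E_0+3\delta]$ the operators $H_\ep$ and $h_\ep$ have the same eigenvalues, with the same multiplicities.
\end{theorem}

\begin{proof}
Let $\bar H_\ep$ be the operator $QH_\ep Q$ on $\Ran Q$. For small $|\ep|$ and $z\in\C_+$ near $\mathcal I$, the resolvent identity gives
$$
\rho(\bar H_\ep-z)^{-1}Q\rho=T(z)N(z),\qquad N(z):=(I+\ep\tV T(z))^{-1}.
$$
By Lemma \ref{l2}, this function is continuous up to $\mathcal I$, and is bounded in $C^4(\mathcal I)$ uniformly in $\ep$. In particular, the spectrum of $\bar H_\ep$ is purely absolutely continuous in the interior of $\mathcal I$. The Feshbach function of $H_\ep$ is
\begin{equation}\label{Fk}
F_\ep(z)=\ep^2P\rho\tV\,T(z)N(z)\,\tV\rho P,
\end{equation}
and $F_\ep(E_0)=\ep^2\sF+O(|\ep|^3)$. Hence Theorem \ref{t1} applies to $\bH=(H_\ep-E_0)/\delta$, with $\e=C\ep^2$ and $A=O(|\ep|)$. Put $h_\ep:=E_0+\delta h$. Then \eqref{main} and \eqref{exp} become \eqref{law} and \eqref{gen}. An eigenvector $u$ of $H_\ep$ with $Pu=0$ would be an eigenvector of $\bar H_\ep$. So the last claim follows from \eqref{ker}.
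\end{proof}

\begin{follow}\label{c1}
Under the hypotheses of Theorem \ref{t2}, let $\mu$ be an isolated simple eigenvalue of $p_qUp_q$, with normalized eigenvector $\phi$. Put $\Phi:=\phi\otimes\psi$. Then, uniformly in $t\geq0$,
$$
\langle e^{-itH_\ep}\Phi,\Phi\rangle=e^{-itw(\ep)}+O(\ep^2),
$$
where $\im w(\ep)\leq0$ and $w(\ep)=E_0+\ep\mu-\ep^2\langle\sF\phi,\phi\rangle+O(|\ep|^3)$.
\end{follow}

\begin{proof}
By \eqref{gen} and regular perturbation theory for $(h_\ep-E_0)/\ep$, the operator $h_\ep$ has a simple eigenvalue $w(\ep)$ with the stated expansion. Its Riesz projection is $\Pi=|\phi\rangle\langle\phi|+O(|\ep|)$. We have
$$
\langle e^{-ith_\ep}\phi,\phi\rangle-e^{-itw(\ep)}=\big\langle(e^{-ith_\ep}-e^{-itw(\ep)})(I-\Pi)\phi,(I-\Pi^*)\phi\big\rangle=O(\ep^2),
$$
and it remains to apply \eqref{law}.
\end{proof}

{\em Remarks}: (i) Corollary \ref{c1} is the counterpart of the resonance expansion and the decay law in \cite[Sections 3--4]{abbfr}. It requires no symmetry, analyticity or Golden Rule. In contrast to those results, our remainder is only bounded in $t$. On the other hand, \eqref{law} is uniform over the whole eigenspace.

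(ii) If $QVP\neq0$, the order of the error in \eqref{law} is optimal. Indeed, put $a(t):=Pe^{-it(H_\ep-E_0)}P$. For fixed $t$,
$$
a(2t)-a(t)^2=-\ep^2PVQ\Big(\int_0^te^{-is(H-E_0)}ds\Big)^2QVP+O(|\ep|^3),
$$
and the coefficient of $\ep^2$ is non-zero for small $t>0$. If a contraction semigroup approximates $a$ with error $r$, then $\|a(2t)-a(t)^2\|\leq3r$.

\medskip

{\bf 4.2.} Expansion \eqref{gen} alone cannot show that all states decay, since for $V\in\mathcal V_\alpha$ the operator $\im\sF$ is compact. We show that \eqref{fgr} nevertheless dominates all higher order terms. Denote by $\mathbb P_J(H_\ep)$ the spectral projections of $H_\ep$.

\begin{theorem}\label{t3}
Assume that:
\begin{itemize}
\item $v_0$, $\lambda$ and $q$ are as in Theorem \ref{t2};
\item $V\in\mathcal V_\alpha$ with $\alpha\geq1$, and the Fermi Golden Rule $\mathcal F_{q,\lambda}$ holds.
\end{itemize}
Then there exist an open interval $J\ni E_0$ and constants $\ep_0>0$, $C$, such that for all $0<|\ep|\leq\ep_0$ the spectrum of $H_\ep$ in $J$ is purely absolutely continuous, and $h_\ep$ has no real eigenvalues. Moreover, every $u\in\Ran\mathbb P_J(H_\ep)$ satisfies
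\begin{equation}\label{ld}
\int_\R\|Pe^{-itH_\ep}u\|_{-\alpha-1}^2\,dt\leq C\ep^{-2}\|u\|^2,\qquad\lim_{|t|\to\infty}\|Pe^{-itH_\ep}u\|=0 .
\end{equation}
\end{theorem}

\begin{proof}
On $\mathcal I$ we have $\im(TN)=N^*(\im T)N$. Hence, by \eqref{Fk} and \eqref{imT}, for $E\in\mathcal I$ and $\Phi=\phi\otimes\psi\in\Ran P$,
\begin{equation}\label{rate}
\langle\im F_\ep(E)\phi,\phi\rangle=\ep^2\sum_{j<q}\big\|(p_j\otimes\sigma_j(E))N(E)\tV\rho\,\Phi\big\|^2 .
\end{equation}
Write $N\tV=\tV-\ep N\tV T\tV$. Applying Lemma \ref{l1} (i) to $\tV(\cdot,x_3)$ for each $x_3$, we get
\begin{equation}\label{od}
\|(p_j\otimes I)\tV\rho\,\Phi\|_{\tau+\alpha+1}\leq C_\tau\|\phi\|_\tau,\qquad j<q,\quad\tau\in\R .
\end{equation}
Further, since $\alpha\geq1$, Lemma \ref{l2} shows that the operator
$$
\tV T\tV\jx^{\alpha+1}=\big(\tV\jx\big)\big(\jx^{-1}T\jx\big)\big(\tV\jx^\alpha\big)
$$
is bounded. Therefore the square root of the sum in \eqref{rate} differs from $\langle\im\sF\,\phi,\phi\rangle^{1/2}$ by at most
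$$
C\Big(|\ep|+\max_{j<q}\|\sigma_j(E)-\sigma_j(E_0)\|\Big)\|\phi\|_{-\alpha-1}.
$$
By \eqref{fgr}, there exists $\delta_1\in(0,\delta)$ such that for all small $|\ep|$ we have
\begin{equation}\label{low}
\langle\im F_\ep(z)\phi,\phi\rangle\geq c\,\ep^2\|\phi\|^2_{-\alpha-1}
\end{equation}
for real $z$ with $|z-E_0|\leq2\delta_1$. Put $J:=(E_0-\delta_1,E_0+\delta_1)$. The left side of \eqref{low} is the Poisson integral of a positive measure. So \eqref{low} remains true, with a smaller $c$, for $\re z\in J$ and $0<\im z\leq1$.

Let $w:=\jx^{-\alpha-1}$ and $f\in L^2(\R^3)$. For such $z$ put $\Phi:=P(z-H_\ep)^{-1}Pwf$. By the Feshbach formula, $(z-E_0-\ep PVP+F_\ep(z))\Phi=Pwf$. Taking the scalar product with $\Phi$, and then the imaginary part, we get $c\,\ep^2\|w\Phi\|^2\leq\|f\|\,\|w\Phi\|$. Thus
$$
\|wP(H_\ep-z)^{-1}Pw\|\leq C\ep^{-2},\qquad\re z\in J,\quad0<\im z\leq1 .
$$
By Kato's criterion \cite[Theorems XIII.25, XIII.30]{rs}, a uniform resolvent bound of this form makes $wP$ locally $H_\ep$-smooth on $J$. This gives the first estimate in \eqref{ld}. It also shows that the spectral measures of the vectors in $\overline{\Ran Pw}=\Ran P$ are absolutely continuous in $J$.

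Hence the singular subspace of $H_\ep$ associated with $J$ is contained in $\Ran Q$. On this invariant subspace $H_\ep$ coincides with $\bar H_\ep$, which has no singular spectrum in $J$. So the subspace is trivial. Since $\sigma(h_\ep)$ lies within $O(|\ep|)$ of $E_0$, Theorem \ref{t2} now shows that $h_\ep$ has no real eigenvalues.

Finally, the vectors $u=(H_\ep-E_0)u'$ with $u'\in\Ran\mathbb P_J(H_\ep)$ are dense in $\Ran\mathbb P_J(H_\ep)$. For them, $Pe^{-itH_\ep}u=\ep PVe^{-itH_\ep}u'$. This tends to zero, because $PV$ is compact and $e^{-itH_\ep}u'\to0$ weakly.
\end{proof}

{\em Remarks}: (i) The convergence in \eqref{ld} is not uniform in $u$. By Duhamel's formula, $Pe^{-itH_\ep}P-e^{-itE_0}P$ is compact, so $\|Pe^{-itH_\ep}P\|=1$ for all $t$.

(ii) If $V$ is axisymmetric, then \eqref{fgr} fails, and $H_\ep$ keeps an eigenvalue near $E_0$. The reason is that the angular momentum $-q$ occurs in $\Ran p_q$ but in no lower Landau level \cite[Section 4.2]{abbfr}.

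\section{Validity of the Fermi Golden Rule}

{\bf 5.1.} For $\tau\in\R$ set $\mathcal M_\tau:=\{\phi\in L^2_\tau(\R^2)\,|\,p_q\phi=\phi\}$, where $p_q$ acts through its kernel. The elements of $\mathcal M_\tau$ solve $(H_{0,\perp}-2bq)\phi=0$, and so are real-analytic. Since $p_q$ has order $0$, the embedding $\mathcal M_\tau\subset\mathcal M_{\tau-1}$ is compact. Applying $p_q$ to truncations, we see that $\Ran p_q$ is dense in $\mathcal M_\tau$ for $\tau\leq0$. We write $U_l:=U_{q-1,l}$, $l=1,2$.

\begin{lemma}\label{l4}
Let $V\in\mathcal V_\alpha$ be elliptic, and let $\tau\in\R$. Then
$$
\|\phi\|_\tau\leq C\sum_{l=1,2}\|p_{q-1}U_l\phi\|_{\tau+\alpha+1}+C\|\phi\|_{\tau-1},\qquad\phi\in\mathcal M_\tau .
$$
\end{lemma}

\begin{proof}
By \eqref{D} and \eqref{ell},
$$
\|\phi\|_\tau\leq C\|D\phi\|_\tau\leq C\sum_l\big\||\nabla U_l|\,D\phi\big\|_{\tau+\alpha+1}+C\|\phi\|_{\tau-1}.
$$
Since $U_l$ is real, $|\nabla U_l|=|\partial_1U_l-i\partial_2U_l|$. It remains to apply Lemma \ref{l1} (ii).
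\end{proof}

\begin{lemma}\label{l5}
The elliptic potentials form an open dense subset of $\mathcal V_\alpha$.
\end{lemma}

\begin{proof}
Openness is clear. Let $V\in\mathcal V_\alpha$ and $r>0$. The functions $\psi y_l(\cdot;2b+\lambda)$, $l=1,2$, are linearly independent. Choose real $e_1,e_2\in C_0^\infty(\R)$ with $\int e_k\psi\,y_l(\cdot;2b+\lambda)\,dx_3=\delta_{kl}$. Then adding $\sum_lu_l(\xp)e_l(x_3)$ to $V$ adds $u_l$ to $U_l$.

For $n\geq0$ consider the map
$$
\xi\mapsto2^{n(\alpha+1)}(\nabla U_1,\nabla U_2)(2^n\xi)\in\R^4,\qquad1\leq|\xi|\leq2 .
$$
These maps are Lipschitz uniformly in $n$. So for $\sigma\leq1$ the $\sigma$-neighbourhood of each image has volume at most $C\sigma^2$. Take $\sigma>0$ so small that this is less than the volume of a ball of radius $r$ in $\R^4$. Then we can choose $c_n=(c_{n,1},c_{n,2})\in\R^2\times\R^2$, with $|c_n|\leq r$, such that $-c_n$ lies outside the $n$-th neighbourhood.

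Fix a real $\zeta\in C_0^\infty(\{2/3<|\xi|<8/3\})$ equal to $1$ for $1\leq|\xi|\leq2$, and put
$$
u_l(\xp):=\sum_{n\text{ even}}2^{-n(\alpha+1)}\zeta(2^{-n}\xp)\;c_{n,l}\cdot\xp .
$$
The terms have disjoint supports, so the change of $V$ has norm $O(r)$. After this change, \eqref{ell} holds uniformly on the annuli $2^n\leq|\xp|\leq2^{n+1}$ with even $n$. Repeat the construction for odd $n$, with $r$ replaced by a number so small that the bound on the even annuli is preserved.
\end{proof}

{\bf 5.2.} We can now prove the main result of this section.

\begin{theorem}\label{t4}
Let $v_0$, $\lambda$ and $q$ be as in Theorem \ref{t2}, and let $\alpha\geq1$. Then the elliptic potentials which satisfy the Fermi Golden Rule $\mathcal F_{q,\lambda}$ form an open dense subset of $\mathcal V_\alpha$. Consequently, on a dense $G_\delta$ subset the rule holds for all $q\geq1$ and all negative eigenvalues $\lambda$ of $\hpa$.
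\end{theorem}

\begin{proof}
Put $\mathcal M:=\mathcal M_{-\alpha-1}$ and $\mathcal N:=\bigoplus_{j<q}\bigoplus_{l=1,2}\Ran p_j$. Define
$$
B_V:\mathcal M\to\mathcal N,\qquad B_V\phi:=(p_jU_{j,l}\phi)_{j,l}.
$$
This operator depends linearly on $V$, and $\|B_V\|\leq C\|V\|_{\mathcal V_\alpha}$ by Lemma \ref{l1} (i). By \eqref{imF}, the rule $\mathcal F_{q,\lambda}$ says that $B_V$ is bounded from below. This is an open condition.

To prove density, we may assume by Lemma \ref{l5} that $V$ is elliptic. By Lemma \ref{l4} with $\tau=-\alpha-1$, the operator $B_V$ has closed range and a finite-dimensional kernel. We have to remove this kernel by a small change of $V$.

First we show that $B_V$ is not surjective. The functions $f_l:=\jx^{\alpha+1}(\partial_1U_l-i\partial_2U_l)$ are bounded. Define
$$
\mathcal C:\mathcal N\to L^2(\R^2),\qquad\mathcal C\chi:=f_2\chi_{q-1,1}-f_1\chi_{q-1,2}.
$$
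By Lemma \ref{l1} (ii), the leading terms in $\mathcal CB_V$ cancel, and $\mathcal CB_V$ is compact. If $B_V$ were surjective, it would have a bounded right inverse, and $\mathcal C$ would be compact. Then $p_{q-1}(|f_1|^2+|f_2|^2)p_{q-1}$ would be compact too. But by \eqref{ell} this operator is bounded from below by $c\,p_{q-1}$ minus a compact operator, and $p_{q-1}$ has infinite rank. So there exists $\chi\in\mathcal N$, $\chi\neq0$, orthogonal to $\Ran B_V$.

Suppose that $n:=\dim\Ker B_V\geq1$, and pick a non-zero $\phi\in\Ker B_V$. For real $V'\in C_0^\infty(\R^3)$ we have
$$
\langle B_{V'}\phi,\chi\rangle=\int_{\R^3}V'\,\phi(\xp)\psi(x_3)\sum_{j,l}\overline{\chi_{j,l}(\xp)}\,y_l(x_3;E_0-2bj)\,d\xp\,dx_3 .
$$
The $2q$ functions $y_l(\cdot;E_0-2bj)$ are linearly independent, and $\phi\psi\neq0$ almost everywhere. Hence we can choose $V'$ so that $\langle B_{V'}\phi,\chi\rangle\neq0$.

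We claim that $\dim\Ker B_{V+sV'}<n$ for all small real $s\neq0$. Otherwise there are $s_k\to0$, $s_k\neq0$, and orthonormal systems $\phi_1^k,\dots,\phi_n^k$ in $\Ker B_{V+s_kV'}\subset\mathcal M$. We have $B_V\phi_i^k\to0$. By Lemma \ref{l4} and the compactness of the embedding $\mathcal M\subset\mathcal M_{-\alpha-2}$, a subsequence of these systems converges to a basis of $\Ker B_V$. On the other hand, pairing $B_{V+s_kV'}\phi_i^k=0$ with $\chi$ gives $\langle B_{V'}\phi_i^k,\chi\rangle=0$. In the limit $\langle B_{V'}\phi,\chi\rangle=0$, a contradiction.

The potential $V+sV'$ is still elliptic. After at most $n$ such steps, each as small as we wish, the operator becomes injective. Having closed range, it is then bounded from below. The last claim of the theorem follows from Baire's theorem.
\end{proof}

\section{Arbitrary coupling}

In this section we drop the assumption that $\ep$ is small. For $q=0$ the eigenvalue $E_0=\lambda$ is isolated, and a non-trivial decaying perturbation of definite sign splits it into infinitely many eigenvalues \cite[Section 6.1]{abbfr}. For $q\geq1$ the picture is generically the opposite one.

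\begin{theorem}\label{t5}
Assume that:
\begin{itemize}
\item $v_0$, $\lambda$ and $q$ are as in Theorem \ref{t2};
\item $V\in\mathcal V_\alpha$ with $\alpha>1$, and $V$ is elliptic.
\end{itemize}
Then for every real $\ep\neq0$ there is a neighbourhood of $E_0$ in which $H_\ep$ has only finitely many eigenvalues, counted with multiplicity.
\end{theorem}

\begin{proof}
Since $\ep V$ is elliptic, we may take $\ep=1$. If the claim is false, there exist orthonormal $u_n$ with $(H+V)u_n=E_nu_n$ and $E_n\to E_0$. Put $g_n:=\tV\rho u_n$, so that
$$
(H-E_n)Qu_n=-Q\rho g_n .
$$
The sequence $u_n$ tends weakly to zero, and is bounded in $H^2_{\rm loc}(\R^3)$. Since $\alpha>1$, the function $\jx\tV\rho$ tends to zero at infinity. Hence $\|g_n\|_1\to0$.

Let $\mu_n$ be the spectral measure of $H$ for the vector $Q\rho g_n$. The restriction of $H$ to $\Ran Q$ has no eigenvalues in $\mathcal I$. Therefore, for large $n$,
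$$
\rho Qu_n=-T(E_n)g_n,\qquad\|Qu_n\|^2=\int_\R\frac{d\mu_n(E)}{(E-E_n)^2}.
$$
On $\mathcal I$ the measure $\mu_n$ has the density $\pi^{-1}\langle\im T(E)g_n,g_n\rangle$. The integral is finite, so this density vanishes at $E_n$. By \eqref{imT},
\begin{equation}\label{nr}
(p_{q-1}\otimes\sigma_{q-1}(E_n))\,g_n=0 .
\end{equation}
The density is non-negative, and its second derivative is $O(\|g_n\|^2)$. So it does not exceed $C\|g_n\|^2(E-E_n)^2$, and $\|Qu_n\|\leq C\|g_n\|\to0$. Writing $Pu_n=\phi_n\otimes\psi$, we conclude that $\|\phi_n\|\to1$, while $\phi_n\to0$ weakly.

Next, $g_n=\tV\rho(\phi_n\otimes\psi)-\tV T(E_n)g_n$. By Lemma \ref{l2},
$$
\|\tV T(E_n)g_n\|_{\alpha+1}\leq C\|T(E_n)g_n\|_1\leq C\|g_n\|_1\to0 .
$$
Hence \eqref{nr} gives
$$
\big\|(p_{q-1}\otimes\sigma_{q-1}(E_n))\tV\rho(\phi_n\otimes\psi)\big\|_{\alpha+1}\to0 .
$$
By \eqref{od} with $\tau=0$, and the continuity of $\sigma_{q-1}$, we may replace $E_n$ by $E_0$ here. In view of \eqref{y}, this means that $\|p_{q-1}U_l\phi_n\|_{\alpha+1}\to0$ for $l=1,2$. Also $\|\phi_n\|_{-1}\to0$, since the embedding $\mathcal M_0\subset\mathcal M_{-1}$ is compact. Lemma \ref{l4} with $\tau=0$ now yields $\|\phi_n\|\to0$, a contradiction.
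\end{proof}

\end{document}
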